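\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Causal evolution of probability measures\\ and strong cosmic censorship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generic charged black holes can be continued through their Cauchy horizons with a continuous metric. We prove that strong cosmic censorship is restored once the continuation has to obey a lower timelike Ricci bound in the sense of optimal transport. For the spherically symmetric Einstein--Maxwell--scalar field system, the development of generic two-ended data of arbitrary size has no future extension with the timelike measure contraction property. The extension need not be a manifold, symmetric or non-branching. Moreover, no strongly causal continuous extension is a uniform limit of smooth metrics obeying the strong energy condition. Both results follow from a criterion that needs no symmetry: observers who fall into such an extension have square-integrable relative velocities. At a general weak null singularity the criterion forces the null second fundamental form to be square-integrable, and this exponent is sharp.
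\end{abstract}

MSC classes: 53C50, 83C75, 83C57, 49Q22

\section{Introduction and main results}

Miller \cite{Miller} showed that a cloud of probability moving through a globally hyperbolic spacetime has three equivalent descriptions. It is a family of measures increasing in the causal order of \cite{EM}, a measure on worldlines, or a solution of the continuity equation with a causal velocity field. Curvature enters when one asks how fast such a cloud can be compressed. McCann \cite{McCann} and Mondino and Suhr \cite{MS} expressed the strong energy condition and the Einstein equations in these terms. Cavalletti and Mondino \cite{CM} turned this into a definition of timelike Ricci bounds that uses no derivatives. Such a definition keeps its meaning where the field equations lose theirs. One would therefore like to know whether it lets spacetime continue past the place where global hyperbolicity ends.

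This is the question of strong cosmic censorship, which asserts that the maximal development of generic initial data is inextendible. The answer depends on the class of extensions. Consider the spherically symmetric Einstein--Maxwell--scalar field system. Dafermos \cite{Daf} and Dafermos and Rodnianski \cite{DR} proved that the black holes of this model have Cauchy horizons across which the metric extends continuously. Dafermos and Luk \cite{DL} obtained the same conclusion for vacuum interiors close to Kerr. Thus the conjecture is false for continuous metrics. In the spherical model it was proved for $C^2$ metrics by Luk and Oh \cite{LO1,LO2}, and for locally Lipschitz metrics and small data by Sbierski \cite{Sb22}. For Lipschitz and $C^1$ results without symmetry see \cite{Sb24,OAI}. All these positive results demand derivatives of the extended metric.

Here we demand no derivatives and impose an energy condition instead. Throughout, $(\M,g)$ is a smooth spacetime of signature $(-+\ldots+)$. Causal curves are future-directed and locally Lipschitz, $L$ denotes their length, and $|\xi|^2=-g(\xi,\xi)$ for causal $\xi$. We write $\Ric\ge -k$ if $\Ric(\xi,\xi)\ge -k|\xi|^2$ for all timelike $\xi$.

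We consider two classes of extensions. For the first, let $\X$ be a Hausdorff space with a Borel measure $\m$, a preorder $\le$ and a lower semicontinuous time separation $\tau:\X^2\to[0,\infty]$. We assume that $\tau$ vanishes off $\le$ and that $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ for $x\le y\le z$. Write $x\ll y$ if $\tau(x,y)>0$. A \emph{geodesic} is a continuous map $c:[0,1]\to\X$ with $\tau(c_s,c_t)=(t-s)\tau(c_0,c_1)>0$ for $s<t$. Let $Z_t(A,y)$ be the set of points $c_t$, where $c$ runs over the geodesics from $A$ to $y$. Every measured Lorentzian pre-length space \cite{KS,CM} is of this form.

\begin{defn}\label{def:syn}
We call $\X$ a \emph{synthetic future extension} of $(\M,g)$ if the following hold.
\begin{itemize}
\item $\M$ is an open subset of $\X$ and $\m|_\M=\vol_g$. Each point of $\M$ has a globally hyperbolic neighbourhood $U\subset\M$ on which $\le$ and $\tau$ are those of $(U,g)$.
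\item There are $x_0\in\X$ and $y\in\X\setminus\overline{\M}$ with $\tau(x_0,y)<\infty$ such that $W:=\{x\in\M: x_0\ll x\ll y\}$ is nonempty. Every point of $W$ is joined to $y$ by a geodesic.
\item There is $\kappa\ge0$ such that, in the sense of outer measure,
\begin{equation}\label{MC}
\m(Z_t(A,y))\ge(1-t)^\kappa\,\m(A)\qquad\text{for all compact } A\subset W,\ t\in(0,1).
\end{equation}
\end{itemize}
\end{defn}

Inequality \eqref{MC} says that dust falling freely towards $y$ is compressed at a bounded rate. It follows from the timelike measure contraction property $\mathsf{TMCP}^e(K,N)$ of \cite{CM}, for any $K\in\sR$ and $N<\infty$. Indeed, take $K<0$ without loss of generality and apply that property to the uniform measure on $A$. Jensen's inequality gives \eqref{MC} with the factor $(\sinh((1-t)a)/\sinh a)^N$, where $a=\tau(x_0,y)\sqrt{|K|/N}$. This factor is at least $(1-t)^{Na\coth a}$. Hence the finite-dimensional timelike curvature-dimension conditions imply \eqref{MC} as well. So does a distributional lower timelike Ricci bound for a Lipschitz metric on a globally hyperbolic diamond \cite{BS}. Note that we need \eqref{MC} for only one diamond and one point $y$.

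The second class involves no synthetic notions.

\begin{defn}\label{def:app}
Let $(\widetilde\M,\tilde g)$ be a manifold with a continuous Lorentzian metric that contains $(\M,g)$ isometrically as an open subset. Let $p\notin\M$ be the endpoint of a smooth timelike curve of $\widetilde\M$ which otherwise lies in $\M$ and is future-directed. We call $(\widetilde\M,p)$ an \emph{approximable future extension} if, on some neighbourhood of $p$, $\tilde g$ is a uniform limit of smooth metrics $g_j$ with $\Ric_{g_j}\ge-k$ for one constant $k$.
\end{defn}

The $g_j$ may be, for instance, vacuum solutions, or solutions with any matter that obeys the strong energy condition. Nothing is assumed about their derivatives. The limit may have causal bubbles, and its maximizers need not have a causal character.

Our main result is the following. The set $\mathcal G$ is described in Theorem \ref{thm:LO}.

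\begin{thm}[Strong cosmic censorship]\label{thm:SCC}
Consider the spherically symmetric Einstein--Maxwell--scalar field system with admissible two-ended asymptotically flat initial data. Let $(\M,g)$ be the interior of the maximal globally hyperbolic future development of smooth data in the open dense set $\mathcal G$ of Luk and Oh. Then
\begin{enumerate}[(i)]
\item $(\M,g)$ has no synthetic future extension;
\item $(\M,g)$ has no approximable future extension $(\widetilde\M,p)$ that is strongly causal at $p$.
\end{enumerate}
\end{thm}

Each of these spacetimes does have continuous extensions. Genericity is essential, since the analytic extension of Reissner--Nordstr\"om belongs to both of our classes.

Behind Theorem \ref{thm:SCC} is a criterion that can be tested inside $\M$.

\begin{defn}
A future-inextendible unit speed timelike geodesic $\gamma:[0,T)\to\M$ with $T<\infty$ is \emph{tame} if
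\[
\int_0^T|\Ric(\dot\gamma,\dot\gamma)|\,dt<\infty\qquad\text{and}\qquad\int_0^T g(J',J')\,dt<\infty
\]
for every Jacobi field $J$ normal to $\gamma$.
\end{defn}

\begin{thm}\label{thm:crit}
Let $(\M,g)$ be a spacetime of any dimension with $\Ric\ge-k$. Suppose that it has a synthetic future extension, or that it is globally hyperbolic and has an approximable future extension. Then the extension determines a nonempty open set $O\subset\M$ and, for each $x\in O$, a tame geodesic $\gamma_x$ starting at $x$.
\end{thm}

We call the $\gamma_x$ the \emph{escaping geodesics} of the extension. In the synthetic case $\gamma_x$ is the part of a geodesic from $x$ to $y$ that precedes its exit from $\M$. The point of the theorem is that an inequality about volumes, in a space which may be very singular, yields $H^1$ control of all tidal deformations up to the boundary.

Killing fields make the criterion easy to use. Let $K$ be a Killing field. Then $g(K,\dot\gamma)$ is constant along $\gamma$, and the normal part of $K$ is a Jacobi field of squared length $g(K,K)+g(K,\dot\gamma)^2$. Consequently
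\begin{equation}\label{Killing}
g(K,K)\circ\gamma\in H^1(0,T)\qquad\text{along every tame geodesic } \gamma.
\end{equation}

\begin{ex}
In the maximal Schwarzschild spacetime $g(\partial_t,\partial_t)=2m/r-1$ diverges along every future-incomplete timelike geodesic. So there is no extension of either kind. For an Einstein--scalar field solution, $\Ric(\dot\gamma,\dot\gamma)$ is a positive multiple of $\dot\phi^2$, so $\phi$ is bounded along tame geodesics. In the open family of big bang solutions of Rodnianski and Speck \cite{RS}, which have no symmetry, $\phi$ diverges uniformly at the singularity. These solutions therefore have no past extension of either kind.
\end{ex}

The criterion also applies to null singularities without symmetry. Let $U\subset\sR^{n-1}$ be open and convex, with coordinates $x=(u,\theta^A)$. Suppose that $\M$ contains a region $(-1,0)\times U$ with coordinates $(s,x)$ in which
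\begin{equation}\label{dn}
g=-2\Omega^2\,du\,ds+h_{AB}(d\theta^A-b^Ads)(d\theta^B-b^Bds),
\end{equation}
where $u$ and $s$ increase to the future. This is the double null form used in \cite{DL}, with the horizon at $s=0$. We assume tangential regularity:
\begin{itemize}
\item[(W)] $\Omega^{\pm1}$, $h^{\pm1}$, $b$ and their $x$-derivatives up to order two are bounded, and so is $s\,\partial_s\partial_xh$.
\end{itemize}
Up to bounded terms and factors, $\partial_sh$ is the null second fundamental form in the direction transverse to the horizon.

\begin{thm}\label{thm:WNS}
In the setting of Theorem \ref{thm:crit}, assume \eqref{dn} and {\rm(W)}. Suppose that
\begin{equation}\label{blow}
\int_{-1}^0|\partial_sh(s,x)|^2\,ds=\infty\qquad\text{for almost every }x\in U.
\end{equation}
Then, for any extension of either kind, the set of points of $O$ whose escaping geodesic converges to a point of $\{0\}\times U$ has zero volume.
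\end{thm}

\begin{ex}[Sharpness]
The plane wave $g=-2\,du\,ds+F(s)^2(e^{2\beta(s)}dx^2+e^{-2\beta(s)}dy^2)$ is a vacuum solution if $F''=-\beta'^2F$. Consider it for $-1<s<0$, and suppose that $\beta$ and $\log F$ extend continuously to $[-1,0]$. If $\beta'\in L^2$, extend $\beta$ by a constant, mollify it and solve for $F$. This gives an extension across $s=0$ that is a uniform limit of smooth vacuum metrics. If $\beta'\notin L^2$, then $\partial_sh\notin L^2$. Every future-inextendible timelike geodesic converges to a point of $\{s=0\}$, so by Theorem \ref{thm:WNS} there is no extension of either kind. This happens for $\beta'\sim|s|^{-1}\log^{-2}(1/|s|)$, although the metric then still extends continuously.
\end{ex}

The threshold in \eqref{blow} is that of Christodoulou's formulation of the conjecture \cite{Chr}, which forbids extensions with square-integrable Christoffel symbols. Here it is a conclusion, and no such regularity is assumed of the extension. We do not claim Christodoulou's formulation itself. Nor do our results contain those of \cite{LO1,Sb22}, which assume no curvature bound. Finally, we do not verify (W) and \eqref{blow} for generic perturbations of Kerr. Theorem \ref{thm:WNS} shows which estimates would suffice there.

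Let us indicate the closest earlier ideas. Following a maximizer across the boundary of an extension goes back to Galloway, Ling and Sbierski \cite{GLS}. Grant, Kunzinger and S\"amann \cite{GKS} used it for Lorentzian length spaces, and related inextendibility to synthetic sectional curvature bounds. Tameness is akin to the Jacobi field conditions by which Tipler \cite{Tip} and Kr\'olak \cite{Kro} graded singularities. Lemma \ref{lem:ae} below is a pointwise version of the d'Alembert comparison theorem of \cite{Octet}. Mondino, Ryborz and S\"amann \cite{MRS} proved that synthetic Ricci bounds pass to uniform limits of metrics, assuming uniform global hyperbolicity and that limit maximizers have a causal character. Proposition \ref{prop:app} avoids these assumptions by taking the limit only inside $\M$.

The paper is organized as follows. Sec.~\ref{sec:life} shows that an extension of either kind leaves a trace on $\M$, which we call a lifetime function. Sec.~\ref{sec:rays} studies such functions and proves Theorem \ref{thm:crit}. Sec.~\ref{sec:scc} proves Theorem \ref{thm:SCC}, and Sec.~\ref{sec:wns} proves Theorem \ref{thm:WNS}. The Appendix states two quoted tools.

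\section{Lifetime functions}\label{sec:life}

Let $W\subset\M$ be open, and let $f:W\to[0,\infty)$ be a bounded Borel function such that
\begin{itemize}
\item[(L1)] $f(x)\ge f(x')+L(c)$ for every causal curve $c$ in $W$ from $x$ to $x'$ with $f(x')>0$.
\end{itemize}
In particular $f$ is nonincreasing along causal curves in $W$. A causal curve in $\{f>0\}$ is \emph{calibrated} if equality holds on each of its compact segments. Such a curve locally maximizes length, so it is a geodesic up to parametrization.

A \emph{ray} is a calibrated geodesic with an initial point such that either it is future-inextendible in $\M$, or $f\to0$ along it. A ray \emph{escapes} if it is timelike and $\inf f>0$ along it. An escaping ray is thus inextendible and has finite length. For $A\subset\{f>0\}$ and $t\in(0,1)$, let $A_t$ be the set of points $w$ that lie on a ray from some $x\in A$ and satisfy $f(w)=(1-t)f(x)$.

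\begin{defn}
We call $f$ a \emph{lifetime function} if, in addition, the following hold.
\begin{itemize}
\item[(L2)] A ray starts at every point of $\{f>0\}$.
\item[(L3)] There is $\kappa\ge0$ with this property. Let $A\subset\{f>0\}$ be a compact set of continuity points of $f$, and suppose that every ray from every $x\in A$ reaches the level $(1-t)f(x)$. Then $\vol(A_t)\ge(1-t)^\kappa\vol(A)$.
\item[(L4)] There is an open set $O\subset\{f>0\}$ in which some timelike ray starts, and all timelike rays starting in $O$ escape.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:syn}
For a synthetic future extension, $f=\tau(\cdot,y)$ is a lifetime function on $W$, and $W$ is causally convex in $\M$.
\end{prop}
\begin{proof}
The set $W$ is open because $\tau$ is lower semicontinuous. Let $c$ be a causal curve in $\M$ from $x$ to $x'$. Subdividing it gives $x\le x'$ and $\tau(x,x')\ge L(c)$. The reverse triangle inequality now yields (L1), the causal convexity of $W$, and $f\le\tau(x_0,y)$.

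A geodesic of $\X$ from $x\in W$ to $y$ stays between $x_0$ and $y$. It leaves $\M$ strictly before it reaches $y$, since $y\notin\overline\M$. Up to its first exit it is a calibrated timelike geodesic of $g$. This part is inextendible in $\M$ because $\X$ is Hausdorff. So it is an escaping ray, and (L2) holds.

Now follow an arbitrary ray for a while, and then switch to an escaping ray from the point reached. The resulting curve is calibrated, hence an unbroken geodesic. So every ray escapes, and (L4) holds with $O=W$. Under the hypothesis of (L3) we have $Z_t(A,y)\subset A_t$. Thus (L3) follows from \eqref{MC}.
\end{proof}

\begin{prop}\label{prop:app}
Let $(\M,g)$ be globally hyperbolic, with an approximable future extension $(\widetilde\M,p)$. Then there is a lifetime function on some open set $W\subset\M$. If $\widetilde\M$ is strongly causal at $p$, then $W$ can be chosen causally convex in $\M$.
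\end{prop}
\begin{proof}
Put $\delta=1/100$ and $\eta^\pm=-(1\pm\delta)(dx^0)^2+(1\mp\delta)|d\mathbf x|^2$. Use the boundary chart of Theorem \ref{thm:chart}, centred at $p=0$. We may assume that $\eta^+\le\tilde g\le\eta^-$ and $\eta^+\le g_j\le\eta^-$ as quadratic forms near $p$. For small $a>0$, let $D$ be the open $\eta^+$-diamond with tips $(\pm2a,\mathbf 0)$. Each $(D,g_j)$ is globally hyperbolic, with Cauchy hypersurface $\{x^0=0\}$. Put
\[
y=(a,\mathbf 0),\qquad W=D\cap\{x^0<\zeta(\mathbf x)\}\subset\M .
\]
The graph of $\zeta$ is achronal and passes through $p$. Hence $y$ lies above it, and $W$ misses the $\eta^-$-chronological future of $p$.

Suppose that $\widetilde\M$ is strongly causal at $p$ and that $a$ is small. Then a causal curve in $\M$ with endpoints in $W$ stays in the chart, and therefore in $D$. It cannot meet the graph, which is disjoint from $\M$. So $W$ is causally convex.

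Let $f_j$ be the time separation to $y$ in $(D,g_j)$. These functions are uniformly bounded. Pass to a subsequence that converges on a countable dense subset of $W$, and define the upper semicontinuous function
\[
f(x)=\limsup_{j\to\infty,\ x'\to x}f_j(x'),\qquad x\in W.
\]

\textbf{(L1).} Let $c$ run from $x$ to $x'$ with $f(x')>0$, and let $x^-\ll x$ in $W$. There is a piecewise smooth timelike curve in $W$ from $x^-$ to $x'$ of length at least $L(c)-\varepsilon$. It is $g_j$-timelike for large $j$, also after a small displacement of its endpoint. Hence $f(x^-)\ge f(x')+L(c)-\varepsilon$. Let $\varepsilon\to0$ and $x^-\to x$, and use upper semicontinuity.

Similarly, let $x\ll q\ll x'$ with $q$ in the dense set. Then $\liminf f_j(x_j)\ge\lim f_j(q)\ge f(x')$ whenever $x_j\to x$. Letting $x'\to x$, we obtain
\begin{equation}\label{cc}
f_j(x_j)\to f(x)\quad\text{whenever $x_j\to x$ and $f$ is continuous at $x$.}
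\end{equation}

\textbf{(L2).} Let $f(x)>0$. Along a subsequence choose $x_j\to x$ with $f_j(x_j)\to f(x)$. Let $c_j$ be $g_j$-maximizers from $x_j$ to $y$, parametrized by $x^0$. They are uniformly Lipschitz and lie in a compact subset of $D$. A subsequence converges to a $\tilde g$-causal curve $c$ from $x$ to $y$. This curve first leaves $W$ through the graph, that is, at a point outside $\M$. Lorentzian length is upper semicontinuous under uniform convergence of curves and metrics. So, at parameters $s$ before the exit,
\begin{equation}\label{cal}
f(x)=\lim_j\big[L_{g_j}(c_j|_{\le s})+f_j(c_j(s))\big]\le L(c|_{\le s})+f(c(s)).
\end{equation}
As long as $L(c|_{\le s})<f(x)$, this gives $f(c(s))>0$, and then (L1) gives equality. Thus an initial part of $c$ is a ray. Equality also forces each of the two terms in the bracket to converge to its counterpart on the right.

\textbf{(L3).} Let $A$ and $t$ be as in (L3). By \eqref{cc}, $f_j\to f$ uniformly on $A$. So $A$ lies in the $g_j$-chronological past of $y$ for large $j$. Let $Z^j$ be the set of $t$-intermediate points between $A$ and $y$ in $(D,g_j)$. The measure contraction property of smooth spacetimes \cite{McCann,CM} gives
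\[
\vol_{g_j}(Z^j)\ge(1-t)^\kappa\vol_{g_j}(A),
\]
with $\kappa$ depending only on $k$, $a$ and the dimension.

Take points $w_j\in Z^j$, lying on maximizers $c_j$ from $x_j\in A$. Pass to a subsequence with $x_j\to x$ and $c_j\to c$. By \eqref{cc}, the argument for (L2) applies, so $c$ begins with a ray. By assumption this ray reaches the level $(1-t)f(x)$ at some point $w$. Hence it is timelike and continues beyond $w$. The partial lengths in \eqref{cal} converge, so $w_j\to w\in A_t$. The limit points of the sets $Z^j$ thus form a compact subset of $A_t$. Each neighbourhood of that subset contains $Z^j$ for large $j$. This proves (L3).

\textbf{(L4).} A straight segment to $y$ shows that $f\ge3a/4$ on $W$ near $p$. A point $x'\in W$ with $f(x')>0$ has $x'^0\le a$ and is not in the $\eta^-$-chronological future of $p$. Its $\eta^+$-time separation from $p$ is therefore at most $2\sqrt\delta\,a=a/5$. Let $O$ be the intersection of $W$ with a small neighbourhood of $p$. Then every ray from $O$ has length at most $a/4$. So $f\ge a/2$ along it, and it escapes if it is timelike.

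It remains to find one timelike ray. Since $f$ is upper semicontinuous, some smooth function $\varphi$ touches it from above at some $x\in O$. Apply (L1) to short curves ending at $x$. This gives $d\varphi_x(\xi)\le-|\xi|$ for all future timelike $\xi$. Hence $d\varphi_x(\xi)<0$ for all future null $\xi$ as well. Along a null ray from $x$ the function $f$ would be constant, which forces $d\varphi_x(\xi)\ge0$ for its initial tangent. So the ray from $x$ is timelike.
\end{proof}

\section{On rays and their compression}\label{sec:rays}

In this section $f$ is a lifetime function, and timelike rays have unit speed. We write $\Box=\operatorname{div}\nabla$. We first show that $f$ is regular near timelike rays.

\begin{lem}\label{lem:semi}
Let $z=\gamma(t_0)$, $t_0>0$, be a point on a timelike ray. Then $f$ is differentiable at $z$, with $\nabla f(z)=\dot\gamma(t_0)$. On some neighbourhood $B$ of $z$ the following hold.
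\begin{itemize}
\item The function $f$ is positive and semiconvex.
\item All rays from $B$ are timelike, and their lengths are bounded below by a positive constant.
\item If $f$ is differentiable at $w\in B$, the ray from $w$ is unique and has initial velocity $\nabla f(w)$.
\end{itemize}
\end{lem}
\begin{proof}
Take normal coordinates at $z$ with $\partial_0=\dot\gamma(t_0)$. Let $\ell$ be the time separation of a convex neighbourhood of $z$ in $W$. For small $a>0$ and $w$ near $z$, (L1) gives
\[
f(\gamma(t_0+a))+\ell(w,\gamma(t_0+a))\ \le\ f(w)\ \le\ f(\gamma(t_0-a))-\ell(\gamma(t_0-a),w).
\]
Both bounds are smooth near $z$. Both equal $f(z)$ at $z$, with differential $-dx^0$ there. With Euclidean norms, we get
\begin{equation}\label{lin}
f(w)=f(z)-w^0+O(\|w\|^2).
\end{equation}

Let $\rho$ be small, and consider a ray from a point $w$ with $\|w\|<\rho^2$. Since $f$ is bounded away from zero near $z$, we can follow the ray for Euclidean length $\rho$. Let $(e^0,\mathbf e)$ be its initial Euclidean unit tangent. The Christoffel symbols are $O(\rho)$ on this segment, so the tangent changes by $O(\rho^2)$. Equating the length of the segment with the drop of $f$ given by \eqref{lin}, we find
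\[
\rho\,\big((e^0)^2-\|\mathbf e\|^2+O(\rho^2)\big)^{1/2}=\rho\,e^0+O(\rho^2).
\]
Thus $\|\mathbf e\|^2=O(\rho)$. Fix a small $\rho$ and let $B=\{\|w\|<\rho^2\}$. Then the rays from $B$ are uniformly timelike and exist for proper time $\rho/2$.

Let $w^+$ be the point reached at that time by a ray from $w$. By (L1), $f\ge f(w^+)+\ell(\cdot,w^+)$ on $B$, with equality at $w$. These lower bounds are uniformly bounded in $C^2(B)$, so $f$ is semiconvex. If $f$ is differentiable at $w$, then $\nabla f(w)=\nabla\ell(\cdot,w^+)|_w$. This vector is the initial velocity of the ray.
\end{proof}

\begin{lem}\label{lem:ae}
Almost everywhere on $B$ we have $\Hess f(\nabla f,\nabla f)=0$ and $\Box f\ge-\kappa/f$.
\end{lem}
\begin{proof}
We use Theorem \ref{thm:AJ}. The first identity holds at every point of twice differentiability, because $f$ is affine along the ray from that point.

Up to a null set, $B$ is covered by countably many compact sets of such points on each of which $V:=f\nabla f$ is Lipschitz. Let $A$ be a compact subset of one of them. For small $t$, Lemma \ref{lem:semi} gives $A_t=\Phi_t(A)$, where $\Phi_t(w)=\exp_w(tV(w))$. The Jacobian of $\Phi_t$ is $1+t\operatorname{div}V+O(t^2)$, uniformly almost everywhere on $A$. By (L3) and the area formula,
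\[
(1-t)^\kappa\vol(A)\le\vol(A)+t\int_A\operatorname{div}V\,d\vol+O(t^2).
\]
Let $t\to0$. Since $A$ is arbitrary, $\operatorname{div}V=f\Box f-1\ge-\kappa$ almost everywhere.
\end{proof}

The next step passes from almost every point to every timelike ray. The operator $\Box$ is not elliptic, but it is degenerate elliptic on solutions of the eikonal equation, and this suffices.

\begin{prop}\label{prop:tame}
If $\Ric\ge-k$ on $\M$, then every escaping ray is tame.
\end{prop}
\begin{proof}
Let $\gamma:[0,T)\to W$ be an escaping ray, with $f\ge c>0$ along it. By (L1), each compact segment of $\gamma$ is at least as long as every nearby causal curve with the same endpoints. So $\gamma(0)$ has no conjugate point on $(0,T)$.

Work in a parallel orthonormal frame of $\dot\gamma^\perp$, and let $R$ be the tidal operator. Let $S(t)$ be the symmetric shape operator of the congruence of geodesics issuing from $\gamma(0)$. It satisfies
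\begin{equation}\label{ric}
S'+S^2+R=0,\qquad\tr R=\Ric(\dot\gamma,\dot\gamma).
\end{equation}

Fix $t\in(0,T)$ and put $z=\gamma(t)$. For $w$ near $z$, let $d(w)$ be the length of the geodesic close to $\gamma$ that joins $\gamma(0)$ to $w$. The function $\varphi=f(\gamma(0))-d$ is smooth near $z$. By (L1) it touches $f$ from above at $z$. Moreover, $\nabla\varphi(z)=\dot\gamma(t)$, and $\Hess\varphi(z)$ restricts to $S(t)$ on $\dot\gamma^\perp$.

Apply Jensen's lemma (Theorem \ref{thm:AJ}) to $f-\varphi-\|\cdot-z\|^4$. It yields points $w_j\to z$ at which Lemma \ref{lem:ae} holds and
\[
\nabla f(w_j)\to\dot\gamma(t),\qquad\Hess f(w_j)\le\Hess\varphi(z)+o(1).
\]
The tensors $P_j=g^{-1}+\nabla f\otimes\nabla f$ at $w_j$ are positive semidefinite. Therefore
\[
-\frac{\kappa}{f(w_j)}\le\Box f(w_j)=P_j^{ab}\nabla_a\nabla_bf(w_j)\le\tr S(t)+o(1).
\]
Hence $\tr S\ge-\kappa/c$ on all of $(0,T)$.

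Now take the trace of \eqref{ric} and integrate from $t_1=T/2$:
\[
\int_{t_1}^T\big(\tr S^2+\Ric(\dot\gamma,\dot\gamma)+k\big)\,dt\le\tr S(t_1)+\kappa/c+kT.
\]
Both $\tr S^2$ and $\Ric(\dot\gamma,\dot\gamma)+k$ are nonnegative. So $S\in L^2(t_1,T)$ and $\Ric(\dot\gamma,\dot\gamma)\in L^1(0,T)$.

Finally, let $J$ be a normal Jacobi field and put $E=J'-SJ$. By \eqref{ric}, $E'=-SE$. Since $S\in L^1(t_1,T)$, Gr\"onwall's inequality shows that $E$ is bounded, and then that $J$ is bounded. Thus $J'=SJ+E$ is square-integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Proposition \ref{prop:syn} or Proposition \ref{prop:app} provides a lifetime function. Take a timelike ray starting in the set $O$ of (L4), and a later point of it that still lies in $O$. Shrink $O$ to a neighbourhood of this point as in Lemma \ref{lem:semi}. Then all rays from $O$ are timelike, so they escape. By Proposition \ref{prop:tame} they are tame.
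\end{proof}

From now on $O$ denotes this smaller set. For almost every $x\in O$ the ray $\gamma_x:[0,T_x)\to W$ is unique, and it depends measurably on $x$. Pushing forward the normalized volume of a subset of $O$ by $x\mapsto\gamma_x$ gives a probability measure on worldlines. We shall need the fact that its occupation measure, the analogue of the measure carrying the continuity equation in \cite{Miller}, has bounded density.

\begin{lem}\label{lem:comp}
Let $A\subset O$ be a Borel set of differentiability points of $f$. Suppose that $f\ge c>0$ along all rays from $A$. Then there is a constant $C$ such that, for every Borel function $G\ge0$ on $W$,
\[
\int_A\int_0^{T_x}G(\gamma_x(s))\,ds\,d\vol(x)\le C\int_WG\,d\vol.
\]
\end{lem}
\begin{proof}
Let $F=\sup f$. For $t\in(0,1)$ define $\Phi_t(x)=\gamma_x(tf(x))$ on the set of $x\in A$ with $tf(x)<T_x$. If this set is nonempty, then $1-t\ge c/F$. For a Borel set $N\subset W$, apply (L3) to the compact subsets of $\Phi_t^{-1}(N)$. This gives
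\[
\vol(\Phi_t^{-1}(N))\le(F/c)^\kappa\vol(N).
\]
Substitute $s=tf(x)$ and integrate in $t$. The claim follows with $C=F(F/c)^\kappa$.
\end{proof}

\section{Proof of the main result}\label{sec:scc}

We first recall the model. The spacetime is $\M=\mathcal Q\times S^2$, with metric $g=-\Omega^2du\,dv+r^2d\omega^2$. Both $u$ and $v$ increase to the future. The real scalar field is $\phi$, and the Maxwell field has constant charge $e\neq0$. The field equations include
\begin{align}
\partial_u\partial_v(r^2)&=-\tfrac12\Omega^2\big(1-e^2/r^2\big),\label{e1}\\
\partial_u\partial_v(r\phi)&=\phi\,\partial_u\partial_vr,\label{e2}\\
\partial_u\partial_v\log\Omega&=-\partial_u\phi\,\partial_v\phi+\frac{\partial_ur\,\partial_vr}{r^2}+\frac{\Omega^2}{4r^2}-\frac{\Omega^2e^2}{2r^4},\label{e3}\\
\partial_v(\Omega^{-2}\partial_vr)&=-r\,\Omega^{-2}(\partial_v\phi)^2.\label{e4}
\end{align}
They also give, for every unit timelike vector $\xi$,
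\begin{equation}\label{e5}
\Ric(\xi,\xi)\ge2\,d\phi(\xi)^2+e^2/r^4 .
\end{equation}

We use the following description of generic solutions. It collects the structure theorem for the future boundary and the global theorem on the Cauchy horizon from \cite[Secs.~4 and 5]{LO1}, together with the genericity theorem of \cite{LO1,LO2}. These build on \cite{Daf,DR}.

\begin{thm}[Luk--Oh]\label{thm:LO}
There is a set $\mathcal G$ of admissible data, open in a weighted $C^1$ topology and dense in a weighted $C^\infty$ topology, whose developments have the following properties. The quotient $\mathcal Q$ can be represented as a bounded causally convex subset of the $(u,v)$-plane. Let $q$ be the limit of the projection of a future-inextendible timelike curve. Then one of the following holds.
\begin{enumerate}[(a)]
\item $q$ lies on null infinity, and $r\to\infty$ along the curve.
\item $r\to0$ along the curve.
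\item $q$ is one of at most four exceptional points: the two timelike infinities and the future endpoints of the two Cauchy horizons.
\item $q$ is an interior point of a Cauchy horizon. After possibly exchanging and reparametrizing $u$ and $v$, we have $q=(u_0,0)$, and $\mathcal Q$ contains a rectangle $\mathcal R=[u_1,u_0]\times[v_1,0)$. The functions $\log r$, $\log\Omega$ and $\phi$ extend continuously to $\overline{\mathcal R}$, and $\partial_vr(u_0,v)\to-\infty$ as $v\to0$.
\end{enumerate}
\end{thm}

The rotation fields $K_1,K_2,K_3$ satisfy $\sum_ig(K_i,K_i)=2r^2$. So by \eqref{Killing},
\begin{equation}\label{r2}
r^2\circ\gamma\in H^1(0,T)\qquad\text{along every tame geodesic }\gamma .
\end{equation}

\begin{lem}\label{lem:abd}
A tame geodesic cannot be of type (a), (b) or (d).
\end{lem}
\begin{proof}
Type (a) contradicts \eqref{r2}. For type (b), \eqref{r2} and the Cauchy--Schwarz inequality give $r^4\le C(T-t)$ along $\gamma$. By \eqref{e5}, $\Ric(\dot\gamma,\dot\gamma)$ is then not integrable.

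Suppose that $\gamma$ is of type (d). We may assume that its projection lies in $\mathcal R$.

\textbf{Step 1: derivatives along the horizon are bounded.} The right side of \eqref{e1} is bounded on $\mathcal R$. Integrating in $v$ from $v_1$ shows that $\partial_ur$ is bounded. Integrating in $u$ gives
\begin{equation}\label{rv}
(r\partial_vr)(u,v)=(r\partial_vr)(u_0,v)+O(1).
\end{equation}
Put $w(v)=1+|\partial_vr(u_0,v)|$. This function is integrable, because $r(u_0,\cdot)$ is bounded and eventually monotone. By \eqref{rv} and \eqref{e1}, both $\partial_vr$ and $\partial_u\partial_vr$ are $O(w)$ on $\mathcal R$.

Integrating \eqref{e2} in $v$ now shows that $\partial_u(r\phi)$ is bounded. Hence so is $\partial_u\phi$. Equation \eqref{e2} also implies
\[
\partial_u\partial_v(r\phi^2)=\phi^2\partial_u\partial_vr+2r\,\partial_u\phi\,\partial_v\phi .
\]
It follows that
\[
\partial_u\phi\,\partial_v\phi=\partial_v\Big(\frac{\partial_u(r\phi^2)}{2r}\Big)+O(w),
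\]
where the quantity in parentheses is bounded. Integrating \eqref{e3} in $v$, we conclude that $\partial_u\log\Omega$ is bounded.

\textbf{Step 2: the velocity stays timelike.} Let $\lambda$ be the angular momentum of $\gamma$. Put $\mu=1+\lambda^2/r^2$ and $P=\Omega^2\dot v>0$. The normalization of $\dot\gamma$ and the geodesic equation read
\[
P\dot u=\mu,\qquad\dot P=2\mu\,\partial_u\log\Omega-2\lambda^2r^{-3}\partial_ur .
\]
By Step 1, $P$ is Lipschitz on $[0,T)$. Since $\int_0^Tdt/P\le\int_0^T\dot u\,dt<\infty$, its limit at $T$ is not zero. So $\dot u$ and $\dot v$ are bounded above and away from zero. In particular $w(v(t))$ is integrable in $t$.

\textbf{Step 3: the expansion is bounded.} By tameness and \eqref{e5}, $\dot\phi\in L^2(0,T)$. Hence $\partial_v\phi=(\dot\phi-\dot u\,\partial_u\phi)/\dot v$ is square-integrable along $\gamma$. By \eqref{e4} and Step 1,
\[
\frac{d}{dt}\big(\Omega^{-2}\partial_vr\big)=-\dot v\,r\,\Omega^{-2}(\partial_v\phi)^2+\dot u\,\Omega^{-2}\big(\partial_u\partial_vr-2\,\partial_vr\,\partial_u\log\Omega\big).
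\]
The first term is integrable and the second is $O(w)$. Thus $\partial_vr$ is bounded along $\gamma$. By \eqref{rv} it is bounded on $\{u=u_0\}$, which contradicts (d).
\end{proof}

About the exceptional points we have no estimates. For them we use the whole family of escaping geodesics: a positive amount of dust cannot pass through a single sphere of the boundary.

\begin{lem}\label{lem:corner}
Let $f$ be a lifetime function on a causally convex set $W\subset\M$, and let $q=(u_0,v_0)$ be any point of the plane. Then the set of $x\in O$ for which the projection of $\gamma_x$ converges to $q$ has zero volume.
\end{lem}
\begin{proof}
Suppose not. By \eqref{r2}, $r$ is bounded along each $\gamma_x$. So there are constants $c,r_*>0$ and a set $A$ of positive volume, as in Lemma \ref{lem:comp}, with the following property. The rays from $A$ converge to $q$ in projection, and $f\ge c$ and $r\le r_*$ along them.

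Choose $v_j\uparrow v_0$. Next choose $u_j\uparrow u_0$ so fast that the following holds for at least half of $A$, by volume: the ray starts in $\{u<u_j\}$, and it has $v>v_j$ whenever $u>u_j$. Put $\mathcal R_j=(u_j,u_0)\times(v_j,v_0)$. Each of these rays satisfies $\int\mathbf 1_{\mathcal R_j}\dot u\,dt=u_0-u_j$.

Let $N\subset W$ be the open set on which $f$ is locally semiconvex. By Lemma \ref{lem:semi}, the rays run in $N$ through differentiability points of $f$, with $\dot\gamma=\nabla f$. So $\dot u=2\Omega^{-2}|\partial_vf|$ along them. We also have $d\vol=\frac12\Omega^2r^2\,du\,dv\,d\omega$. Apply Lemma \ref{lem:comp} to the function $2\Omega^{-2}|\partial_vf|$, restricted to the differentiability points in $N\cap\{r\le r_*\}$ that lie over $\mathcal R_j$. We obtain
\begin{equation}\label{flux}
\tfrac12\vol(A)\le Cr_*^2\int_{S^2}F_j(\omega)\,d\omega,\qquad
F_j(\omega):=\frac1{u_0-u_j}\iint_{\mathcal R_j}\mathbf 1_N\,|\partial_vf|(u,v,\omega)\,dv\,du .
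\end{equation}

Fix $\omega$ and let $W_\omega=\{(u,v)\in\mathcal R_1:(u,v,\omega)\in W\}$. By causal convexity, each line $u=\text{const}$ meets $W_\omega$ in an interval. For the same reason, $f(\cdot,\omega)$ is nonincreasing on $W_\omega$ for the coordinatewise order. Hence $F_j(\omega)$ is at most the oscillation of $f(\cdot,\omega)$ on $W_\omega\cap\mathcal R_j$.

This oscillation tends to zero. Indeed, if $W_\omega$ is nonempty, pick a point of it where $f$ is within $\varepsilon$ of its infimum over $W_\omega$. For large $j$, all of $\mathcal R_j$ lies above that point in the coordinatewise order, so the oscillation is at most $\varepsilon$. Since $0\le F_j\le\sup f$, the integral in \eqref{flux} tends to zero. This contradicts $\vol(A)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SCC}]
The spacetime is globally hyperbolic, and $\Ric\ge0$ by \eqref{e5}. Suppose that it has an extension as in (i) or (ii). Propositions \ref{prop:syn} and \ref{prop:app} give a lifetime function on a causally convex set. By Theorem \ref{thm:crit}, its rays $\gamma_x$, $x\in O$, are tame. By Lemma \ref{lem:abd}, all of them are of type (c). By Lemma \ref{lem:corner}, this can happen only for a null set of $x$. But $O$ is open and nonempty, a contradiction.
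\end{proof}

Strong causality in (ii) was used only in Lemma \ref{lem:corner}. Without it, the proof still shows that all escaping geodesics end at the exceptional spheres.

\section{Weak null singularities without symmetry}\label{sec:wns}

In the absence of Killing fields we construct the relevant Jacobi fields from the Hamiltonian flow, with $s$ as time. No transverse derivative of the metric enters this flow.

\begin{prop}\label{prop:wns}
Assume \eqref{dn} and {\rm(W)}. If a tame geodesic $\gamma$ converges to $(0,x_*)$ with $x_*\in U$, then $\int_{-1}^0|\partial_sh(s,x_*)|^2ds<\infty$. Moreover, $\dot s$ and $dx/ds$ are bounded along the final part of $\gamma$.
\end{prop}
\begin{proof}
Let $(p_s,p_u,p_A)$ be the momentum of $\gamma$ and put $E=1+h^{AB}p_Ap_B$. The Hamiltonian is
\[
H=-\Omega^{-2}p_u(p_s+b^Ap_A)+\tfrac12h^{AB}p_Ap_B,
\]
and $H=-\frac12$ along $\gamma$. Therefore
\[
\dot s=\Omega^{-2}|p_u|,\qquad\dot u=\frac{E}{2|p_u|},\qquad|\dot p_u|+\sum_A|\dot p_A|\le C\big(E+|p_u|\sqrt E\big).
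\]
The first two identities give $\sqrt E\le C(\dot s+\dot u)$. Hence $\sum_A|\dot p_A|\le C(\dot s+\dot u)\sqrt E$. The function $\dot s+\dot u$ is integrable, so Gr\"onwall's inequality bounds $E$.

It follows that $|\dot p_u|\le C(1+|p_u|)$, so $p_u$ is Lipschitz. Since $1/|p_u|\le2\dot u$ is integrable, $p_u$ has a nonzero limit. Thus $\dot s$ is bounded above and away from zero, and $dx/ds$ is bounded.

With $s$ as time, the unit speed timelike geodesics near $\gamma$ solve Hamilton's equations in $(x,p_u,p_A)$ for
\[
-p_s=b^Ap_A-\frac{\Omega^2E}{2p_u}.
\]
By (W), the first and second derivatives of this function in $(x,p_u,p_A)$ are bounded along $\gamma$. So $p_u$ and $p_A$ are Lipschitz in $s$. The linearized equations have bounded coefficients. Their solutions $(\delta x,\delta p)$ are Lipschitz up to $s=0$, and can be prescribed arbitrarily there.

The normal part of $\delta x=(\delta u,\delta\theta)$ is a Jacobi field $J$, and
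\[
g(J,J)=h_{AB}\,\delta\theta^A\delta\theta^B+(p_u\,\delta u+p_A\,\delta\theta^A)^2 .
\]
By tameness, $\frac{d}{ds}g(J,J)$ is square-integrable. It equals $\partial_sh_{AB}\,\delta\theta^A\delta\theta^B$ plus bounded terms. Choose solutions for which the vectors $\delta\theta(0)$ form a basis, and polarize. This shows that $\partial_sh(s,x(s))$ is square-integrable near $s=0$.

Finally, $|x(s)-x_*|\le C|s|$. By the last condition in (W), $\partial_sh(s,x(s))-\partial_sh(s,x_*)$ is bounded. This proves the claim near $s=0$. If the integral diverged at the end $s=-1$, that would be irrelevant to the horizon; as in \eqref{blow}, all such integrals are understood near $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WNS}]
Suppose that the escaping geodesics from a set of positive volume converge to points of $\{0\}\times U$. By Proposition \ref{prop:wns} and \eqref{blow}, their limits lie in a Lebesgue null subset of $U$.

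By a countable decomposition and Lusin's theorem, we can pass to a compact set $A$ of positive volume with the following properties. Lemma \ref{lem:comp} applies to $A$. The limit point depends continuously on $x\in A$. For some constants $\varepsilon_0$ and $C_1$, each ray from $A$ crosses the whole range $-\varepsilon_0<s<0$, with $\dot s\le C_1$ and $|dx/ds|\le C_1$ there.

The limit points then form a compact null set $Z\subset U$. Let $Z_\varepsilon$ be its closed $C_1\varepsilon$-neighbourhood. For $\varepsilon<\varepsilon_0$, every ray from $A$ spends proper time at least $\varepsilon/C_1$ in $(-\varepsilon,0)\times Z_\varepsilon$. The volume of this set is $o(\varepsilon)$, since the measure of $Z_\varepsilon$ tends to zero. Lemma \ref{lem:comp} now gives $\varepsilon\,\vol(A)=o(\varepsilon)$, a contradiction.
\end{proof}

\appendix
\section*{Appendix: Two quoted tools}
\setcounter{thm}{0}
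\renewcommand{\thethm}{A.\arabic{thm}}

The first statement combines the theorems of Alexandrov and Jensen; see \cite[Appendix]{CIL} and \cite[Ch.~6]{EG}.

\begin{thm}\label{thm:AJ}
Let $F$ be semiconvex on an open subset of $\sR^n$. Then $F$ is twice differentiable almost everywhere. Up to a null set, its domain is covered by countably many compact sets on which $DF$ is Lipschitz, and the derivative of $DF$ equals $D^2F$ almost everywhere on each of them. Suppose that $F$ has a strict local maximum at $z$, and let $N$ be a null set. Then there are points $w_j\to z$ outside $N$, at which $F$ is twice differentiable, with $DF(w_j)\to0$ and $D^2F(w_j)\le0$.
\end{thm}

The second is the boundary chart of Sbierski \cite[Prop.~2.2]{Sb18}, which builds on work of Galloway and Ling \cite{GL}.

\begin{thm}\label{thm:chart}
Let $(\M,g)$ be globally hyperbolic, and let $(\widetilde\M,\tilde g)$ be a continuous extension with a future boundary point $p$ as in Definition \ref{def:app}. For every $\delta>0$ there is a chart centred at $p$, whose image is a box, in which the components of $\tilde g$ are $\delta$-close to those of the Minkowski metric. In this chart there is a Lipschitz function $\zeta(\mathbf x)$ with $\zeta(\mathbf 0)=0$ such that $\{x^0<\zeta(\mathbf x)\}\subset\M$. The graph of $\zeta$ lies in the future boundary of $\M$ and is achronal in the chart.
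\end{thm}

\end{document}
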